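\documentclass[aps,amsmath,amssymb,pra,reprint]{revtex4-1}
\usepackage{hyperref}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Pin}{P_{\mathrm i}}
\newcommand{\Pf}{P_{\mathrm f}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\sech}{\operatorname{sech}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Minimal time for a topological phase transition in a finite driven lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local unitary dynamics conserve the Chern number of an infinite system, but a Fermi sea on a finite torus can be driven from one topological phase to another. Recent work shows that the optimal time is linear in the system size. We determine it together with its prefactor. It equals $\ell/(2v)+O(\ell^{1/3}\ln\ell)$, where $\ell$ is the length of the shortest noncontractible loop and $v$ is the largest velocity the drive allows. This holds for any two band insulators with the same filling and different Chern numbers, on tori of any shape. The lower bound allows for disorder and for errors in the final state, and it has a counterpart for interacting, number-conserving dynamics. It is attained with no error by a translationally invariant drive with rapidly decaying hoppings. Starting from a trivial insulator on an $L\times L$ lattice, nearest-neighbor hoppings also attain it, with an error that vanishes uniformly in momentum. So do circuits with $L/2+o(L)$ layers of intercell gates.
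\end{abstract}

\maketitle

\section{Introduction}

A time-dependent field can turn the bands of an ordinary insulator into Chern bands \cite{Oka}. This is how the Haldane model \cite{Haldane} was realized with ultracold fermions \cite{Jotzu}. Filling the new bands is a separate problem, because in an infinite system the Chern number of the state is conserved by local unitary evolution \cite{DAlessio,Caio}.

Finite systems escape this restriction. Ge and Rigol \cite{GeRigol} showed that, with periodic boundary conditions, the Bott index \cite{Loring} reduces to the lattice Chern number of Ref.~\cite{Fukui} and converges to the Chern number. They found that a slow ramp changes it when the gap closes at a momentum that the finite lattice does not contain. On an $L\times L$ torus the smallest gap is then of order $1/L$, so their Landau-Zener analysis corresponds to ramp times of order $L^2$.

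Later work addressed how fast the transition can be. Toniolo estimated that the Bott index cannot change before a time of order $L$ \cite{Toniolo}; see also Ref.~\cite{McGinley}. Counterdiabatic \cite{Bandyopadhyay} and sequential adiabatic \cite{CHS} protocols have been proposed. The strongest result we know of is due to Yu and Gao \cite{YuGao}, who also review related bounds for Gaussian dynamics and sequential circuits. They prepare representative states of the five strong topological classes exactly, on tori with odd sides, in depth $O(L_x+L_y)$. One rotation in their construction takes up to $4(L_x-1)$ conditional shifts. They also prove that exact preparation by any local circuit needs depth $\Omega(L)$. These bounds fix the optimal depth up to a constant factor. A sharp prefactor has been identified in a related one-dimensional problem, the variational preparation of ground states of the Ising ring \cite{HoHsieh,Mbeng}.

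Here we find the prefactor for Chern insulators. The minimal time to go from one Fermi sea to another with a different Chern number is
\begin{equation}\label{main}
T_*=\frac{\ell}{2v}+O(\ell^{1/3}\ln\ell).
\end{equation}
This is the time that two particles, sent in opposite directions at the maximal velocity $v$, take to meet on the far side of the shortest loop. The leading term does not depend on the two states, on the change in the Chern number, on the long side of the torus, or on commensurability. Our lower bounds also cover approximate preparation. The optimal drive uses the mechanism of Ref.~\cite{GeRigol}, in that it hides Berry flux between allowed momenta, but it is not adiabatic.

Section~\ref{sec:lower} contains the definitions and the lower bounds. In Sec.~\ref{sec:model} we introduce a solvable driven Hamiltonian, and in Sec.~\ref{sec:dyn} we use it to complete the proof of Eq.~\eqref{main}. Nearest-neighbor drives and circuits are treated in Sec.~\ref{sec:nn}. Section~\ref{sec:summary} collects the results and their limitations.

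\section{Lower bound on the time needed to change the Chern number}\label{sec:lower}

Take a two-dimensional Bravais lattice with $N$ orbitals at each cell position $\br$. A torus is obtained by identifying cells that differ by a vector of a rank-two sublattice $\Gamma$. Let $\ell$ be the length of the shortest nonzero vector of $\Gamma$. The allowed momenta are those with $\bk\cdot\bG\in2\pi\mathbb Z$ for all $\bG\in\Gamma$.

The initial and target Fermi seas are given by smooth Bloch projectors $\Pin(\bk)$ and $\Pf(\bk)$, which do not depend on $\Gamma$. They may describe static or Floquet bands. We assume that they have equal rank and that $\Ch(\Pin)\ne\Ch(\Pf)$.

A drive is a $\Gamma$-periodic single-particle Hamiltonian $H(t)$ on the infinite lattice, piecewise continuous in $t\in[0,T]$. It may be disordered within a period. We set $\hbar=1$ and call the drive \emph{admissible} if
\begin{gather}
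\|[H(t),\be\cdot\hat{\br}]\|\le v\quad\text{for all unit vectors }\be,\label{vel}\\
\sup_{\br}\sum_{\br'}(1+|\br-\br'|)^m\|H_{\br\br'}(t)\|\le J_m\quad\text{for all }m.\label{loc}
\end{gather}
The constants $v$ and $J_m$ do not depend on the torus. With translational invariance, Eq.~\eqref{vel} reads $\|\be\cdot\nabla_{\bk}H(\bk,t)\|\le v$. All drives with bounded hoppings of bounded range, including that of Ref.~\cite{GeRigol}, are admissible for suitable constants.

Let $O$ be a $\Gamma$-periodic operator with absolutely summable rows. We write $O^\theta$ for its action on wave functions with twisted boundary conditions $\psi(\br+\bG)=e^{i\theta\cdot\bG}\psi(\br)$. Bloch's theorem gives $\|O\|=\max_\theta\|O^\theta\|$, and $\theta=0$ is the physical torus. If $W$ is the propagator from $0$ to $T$, the preparation error is
\begin{equation}
\epsilon=\|(W\Pin W^\dagger-\Pf)^{\theta=0}\|.
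\end{equation}
The many-body fidelity $F$ is the product of the squared cosines of the principal angles between the two occupied subspaces, so $F\le1-\epsilon^2$.

\begin{theorem}\label{th:lower}
Every admissible drive satisfies
\begin{equation}\label{tradeoff}
\epsilon\ge1-\frac{2vT}{\ell}-C\ell^{-2/3}\ln\ell
\end{equation}
for large $\ell$, where $C$ depends only on the lattice, $\Pin$, $\Pf$, $v$, and the $J_m$.
\end{theorem}

To prove this, we may assume $vT\le\ell/2$. Let $Q=(1-\Pf)W\Pin$. Then $\|Q^{\theta=0}\|\le\epsilon$.

First, we show that $\|Q\|=1$. The range of $\Pin^\theta$ is the direct sum of the ranges of $\Pin(\bk)$ over the momenta compatible with $\theta$. As $\theta$ covers the torus of twists, those momenta cover the Brillouin zone once. These ranges therefore form a bundle with Chern number $\Ch(\Pin)$ \cite{NTW}, and likewise for $\Pf$. If $\|Q^\theta\|<1$ for all $\theta$, then $\Pf^\theta W^\theta$ is injective on the range of $\Pin^\theta$. Since the ranks are equal, it is an isomorphism of the two bundles. This is impossible because their Chern numbers differ.

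Second, we show that $Q$ has a range close to $vT$, by the method of Combes and Thomas \cite{Combes}. Put $\mu=\ell^{-1/3}$. Let $H'$ be $H$ with all hoppings longer than $1/\mu$ removed, and let $W'$ be its propagator. Equation~\eqref{loc} and the Schur test give $\|W-W'\|\le TJ_9\mu^9=O(\ell^{-2})$ and $\|[H',\be\cdot\hat\br]\|\le v+J_3\mu^2$.

The anti-Hermitian part of $e^{\mu\be\cdot\hat\br}H'e^{-\mu\be\cdot\hat\br}$ has matrix elements $H'_{\br\br'}\sinh[\mu\be\cdot(\br-\br')]$. Since $|\sinh u-u|\le|u|^3$ for $|u|\le1$, its norm is at most $\mu v+2J_3\mu^3$. Integrating in time and choosing $\be$ along $\br-\br'$, we obtain
\begin{equation}
\|W'_{\br\br'}\|\le e^{J_3/v}\,e^{-\mu(|\br-\br'|-vT)}.
\end{equation}
Truncating $W'$ at the distance $vT+4\mu^{-1}\ln\ell$ thus changes it by $O(\ell^{-2})$. The same is true of truncating the smooth projectors at the distance $1/\mu$. Hence there is a $\Gamma$-periodic $Q'$ with $\|Q-Q'\|=O(\ell^{-2})$ and with range
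\begin{equation}
\rho=vT+O(\ell^{1/3}\ln\ell).
\end{equation}
If $\rho\ge\ell/2$, Eq.~\eqref{tradeoff} is trivial, so we assume $\rho<\ell/2$.

Third, we compare the norms of $Q'$ on the plane and on the torus. Let $\mathcal A_\bc$ and $\mathcal B_\bc$ project onto the open discs of radii $\ell/2$ and $\ell/2-\rho$ about a cell $\bc$. Let $n_{\mathcal A}$ and $n_{\mathcal B}$ be their numbers of cells.

The periodization $\psi(\br)\mapsto\sum_\bG\psi(\br+\bG)$ intertwines $Q'$ with its torus version. It is an isometry on functions supported in the larger disc, and $Q'\mathcal B_\bc=\mathcal A_\bc Q'\mathcal B_\bc$. Therefore $\|Q'\mathcal B_\bc\|\le\epsilon'$, where $\epsilon'=\epsilon+O(\ell^{-2})$. For unit vectors $\phi$ and $\psi$ on the plane, the Cauchy-Schwarz inequality gives
\begin{align}
|\langle\phi|Q'|\psi\rangle|
&=\frac1{n_{\mathcal B}}\Big|\sum_\bc\langle\phi|\mathcal A_\bc Q'\mathcal B_\bc|\psi\rangle\Big|\nonumber\\
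&\le\frac{\epsilon'}{n_{\mathcal B}}\sum_\bc\|\mathcal A_\bc\phi\|\,\|\mathcal B_\bc\psi\|
\le\epsilon'\sqrt{\frac{n_{\mathcal A}}{n_{\mathcal B}}}.
\end{align}
Counting cells, $\sqrt{n_{\mathcal B}/n_{\mathcal A}}\ge1-2\rho/\ell-O(1/\ell)$. Together with $\|Q'\|\ge1-O(\ell^{-2})$, this proves Theorem~\ref{th:lower}.

We now turn to circuits and interactions, on the $L\times L$ square lattice with unit spacing. A circuit layer consists of gates on disjoint sets of modes, each gate acting within two neighboring cells. Gates within one cell are not counted in the depth $d$. A quadratic, number-conserving circuit has range $d$, so the proof above gives Eq.~\eqref{tradeoff} with $d$ in place of $vT$.

More generally, let $\hat W$ be built from number-conserving gates or Hamiltonian terms of bounded diameter. Imposing $\hat c_{\br+\bG}=e^{i\theta\cdot\bG}\hat c_\br$ defines a twisted evolution $\hat W^\theta$, which is continuous and periodic in $\theta$. We say that $\hat W$ has light-cone radius $\rho$ and tail $\delta$ if the following holds for every $\theta$ and every even operator $\hat O$ in a disc of radius $s$, with $s+\rho<L/2$. Deleting all gates or terms not contained in the concentric disc of radius $s+\rho$ changes $\hat W^\theta\hat O\hat W^{\theta\dagger}$ by at most $\delta\|\hat O\|$.

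Circuits have $\rho=d$ and $\delta=0$. For Hamiltonians with bounded terms, Lieb-Robinson bounds give $\rho=v_{\rm LR}T+O(\ln L)$ and $\delta=1/L$, where $v_{\rm LR}$ depends only on the norms and supports of the terms \cite{NSY}.

\begin{theorem}\label{th:int}
Let $|\Psi_{\rm i}\rangle$ be an eigenstate of all orbital occupations, and let $|\Psi_{\rm f}\rangle$ be the Fermi sea of $\Pf$, with $\Ch(\Pf)\ne0$. If $\rho\le L/2$, then $F=|\langle\Psi_{\rm f}|\hat W|\Psi_{\rm i}\rangle|^2$ satisfies
\begin{equation}\label{intbound}
1-F\ge\frac\pi4\Big(1-\frac{2\rho}{L}\Big)^2-2\delta-o(1).
\end{equation}
\end{theorem}

The twisted Fermi seas $|\Psi_{\rm f}^\theta\rangle$ form a line bundle with nonzero Chern number. The projection of $\hat W^\theta|\Psi_{\rm i}\rangle$ onto it is a continuous section, so it vanishes at some twist. We fix $\theta$ to be that twist.

Let $s=L/2-\rho-\sqrt L$. We may assume $s>0$, since otherwise Eq.~\eqref{intbound} is trivial. Let $\hat E_\bc$ project onto the configurations that differ from $|\Psi_{\rm i}\rangle$ somewhere in the disc of radius $s$ about $\bc$. This disc has $n_s$ cells, so every other configuration is detected by at least $n_s$ of the projectors. Thus $1-|\Psi_{\rm i}\rangle\langle\Psi_{\rm i}|\le n_s^{-1}\sum_\bc\hat E_\bc$, and
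\begin{equation}\label{union}
1\le\frac1{n_s}\sum_\bc\langle\Psi_{\rm f}^\theta|\hat W^\theta\hat E_\bc\hat W^{\theta\dagger}|\Psi_{\rm f}^\theta\rangle.
\end{equation}

Up to an error $\delta$, each operator in this sum is a $\theta$-independent polynomial in the fermion operators of a planar disc of radius $L/2-\sqrt L$. On that disc, the correlation matrices $\mathcal C^\theta$ and $\mathcal C^0$ of the target differ only through periodic images at distances of at least $2\sqrt L$. Their difference therefore decays faster than any power of $L$.

The reduced many-body states are just as close. Indeed, the Slater determinant formed by the columns of $\big(\begin{smallmatrix}\sqrt{\mathcal C}\\ \sqrt{1-\mathcal C}\end{smallmatrix}\big)$ purifies the Gaussian state with correlation matrix $\mathcal C$. The two purifications differ in norm by at most $\sqrt2NL^2\|\mathcal C^\theta-\mathcal C^0\|^{1/2}$.

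Each term of Eq.~\eqref{union} is thus within $2\delta+o(1)$ of its value at zero twist. That value is at most $1-F$, because $\hat E_\bc\le1-|\Psi_{\rm i}\rangle\langle\Psi_{\rm i}|$. There are $L^2$ terms and $n_s=\pi s^2+O(L)$, which proves Eq.~\eqref{intbound}. In particular, a number-conserving circuit with $F\to1$ needs $d\ge L/2-o(L)$.

\section{Model Hamiltonian and its exact solution}\label{sec:model}

From now on $v=1$ and $\tau=\ell/2$. At each momentum we use the two-level Hamiltonian
\begin{equation}\label{model}
\begin{gathered}
H(t)=a\sigma_3+M(t)\sigma_1,\qquad 0\le t\le\tau,\\
M(t)=b\sech\varphi(t),\qquad\varphi(t)=\varphi_+-b(\tau-t).
\end{gathered}
\end{equation}
We write $\varphi_-=\varphi(0)$. This is a finite segment of the hyperbolic-secant pulse of Rosen and Zener \cite{Rosen}, at the area that gives self-induced transparency \cite{McCall}. It is solved by the standard one-soliton Darboux matrix \cite{Matveev},
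\begin{equation}
\begin{gathered}
D(t)=a-\tfrac{ib}{2}\,\Sigma[\varphi(t)],\\
\Sigma(\varphi)=\sech\varphi\;\sigma_2+\tanh\varphi\;\sigma_3.
\end{gathered}
\end{equation}
Both $i\dot D$ and $HD-aD\sigma_3$ equal $\frac{b^2}2\sech\varphi\,(\sech\varphi\,\sigma_3-\tanh\varphi\,\sigma_2)$, and $D^\dagger D=a^2+b^2/4$. For $(a,b)\ne(0,0)$ the propagator is therefore
\begin{equation}\label{U}
U=D(\tau)\,e^{-ia\tau\sigma_3}D(0)^{-1}.
\end{equation}

We label the state $\propto|1\rangle+\zeta|2\rangle$ by its \emph{slope} $\zeta$, where $\sigma_3|1\rangle=|1\rangle$. Two consequences of Eq.~\eqref{U} will be needed.

\emph{Transparency.} The vector $D(t)|1\rangle$ has slope
\begin{equation}\label{dressed}
z(\varphi)=\frac{b\sech\varphi}{2a-ib\tanh\varphi}.
\end{equation}
Hence $U$ maps the slope $z(\varphi_-)$ to $z(\varphi_+)$, whatever the value of the phase $a\tau$.

\emph{Revival.} Suppose that the pulse is centered, $\varphi_\pm=\pm\xi$. Since $\sigma_3\Sigma(-\xi)\sigma_3=-\Sigma(\xi)$,
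\begin{equation}\label{Ut}
\tilde U:=D(\tau)\sigma_3D(0)^{-1}
=\frac{a-\frac{ib}2\Sigma(\xi)}{a+\frac{ib}2\Sigma(\xi)}\,\sigma_3 .
\end{equation}
For $b=0$ we have $\tilde U=\sigma_3$, and we use this value at $a=b=0$ too. The state with slope $ie^{-\xi}$ is an eigenvector of $\Sigma(\xi)$. So $\tilde U$ maps the slope $-ie^{-\xi}$ to $ie^{-\xi}$ for every $a$. Whenever $\cos(a\tau)=0$, the true propagator is $U=\pm i\tilde U$.

Next we specify how the parameters depend on momentum. Let $\bG$ be a shortest vector of $\Gamma$, let $\be=\bG/\ell$, and let $\be_\perp$ be a unit normal. Choose $\bk_0$ with $\bk_0\cdot\bG\in\pi+2\pi\mathbb Z$. There is such a point within $\pi/\ell$ of any momentum. For a small constant $w$, write
\begin{equation}
\bk=\bk_0+w(q\,\be+y\,\be_\perp).
\end{equation}
We call the rectangle $|q|\le2$, $0\le y\le9$ a \emph{patch}.

Set $a(\bk)=h(s)\,\be\cdot(\bk-\bk_0)/s$ with $s=|\bk-\bk_0|$. Here $h\ge0$ is a fixed smooth function with $|h'|\le1$, equal to $s$ for $s\le10w$ and to zero for $s\ge30w$. The radial and angular components of $\nabla a$ are $h'\cos\gamma$ and $-(h/s)\sin\gamma$, where $\gamma$ is the angle from $\be$. Hence $|\nabla a|\le1$. On the patch $a=wq$ and $a\tau=(\bk-\bk_0)\cdot\bG/2$, so
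\begin{equation}\label{grid}
\cos(a\tau)=0\quad\text{at all allowed momenta in the patch.}
\end{equation}

Let $S(u)$ be the smooth step that equals $0$ for $u\le0$, $1$ for $u\ge1$, and $e^{-1/u}/(e^{-1/u}+e^{-1/(1-u)})$ in between. The bump $\beta_{i,j}(u)=S(u-i)S(j-u)$ is supported in $[i,j]$ and equals $1$ on $[i+1,j-1]$. With $f=\beta_{-2,2}$ and $K=\ln^2\ell$, we take
\begin{equation}\label{params}
\begin{gathered}
\xi=Kf(q)\beta_{2,9}(y),\qquad b=\frac{2\xi}{\tau}+f(q)\beta_{5,9}(y),\\
\varphi_+=\xi-(\xi+K)S(y-6).
\end{gathered}
\end{equation}
Outside the patch $b=M=0$. For $y\le5$ the pulse is centered, with $\varphi_\pm=\pm\xi$. As $y$ increases along $q=0$, the pulse appears ($2<y<3$), narrows and moves toward the final time ($5<y<6$), and then leaves the time interval ($6<y<7$).

To state the estimates, we write $x\lesssim x'$ if $x\le C(\ln\ell)^Cx'$. The constant $C$ may depend on the order of the derivatives involved, but not on $\bk$, $t$, or the torus. A smooth function of $\bk$ is \emph{tame} if it and each of its derivatives are $\lesssim1$. It is \emph{negligible} if they are all $O(\ell^{-n})$ for every $n$. A negligible function stays negligible when multiplied by one whose derivatives are bounded by powers of $\ell$.

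The step obeys $|S^{(m)}|\le C_mS(1+|\ln S|)^{2m}$. The product $g=f\beta_{5,9}$ then obeys the same bound, with any momentum derivative $\partial^m$ of order $m$. Treating $g\ge1/\ell$ and $g<1/\ell$ separately, we find $|\partial^mb|\lesssim b+1/\ell$.

Since $b(\tau-t)=\varphi_+-\varphi\le K+|\varphi|$, it follows that $|\partial^m\varphi|\lesssim1+|\varphi|$. The function $\sech$, its derivatives, and the derivatives of $\tanh$ all decay exponentially. Thus $\tanh\varphi$ is tame, $|\partial^m\sech\varphi|\lesssim e^{-|\varphi|/2}$, and
\begin{equation}\label{Mbound}
|\partial^mM(\bk,t)|\lesssim\Big(b+\frac1\ell\Big)e^{-|\varphi|/2}\lesssim\frac1{1+\tau-t}.
\end{equation}
The last step uses $b(1+\tau-t)\lesssim1+|\varphi|$. In particular, $M$ is negligible wherever $|\varphi|\ge K$.

\section{Time-optimal dynamics in finite systems}\label{sec:dyn}

\begin{theorem}\label{th:upper}
Given the lattice, $\Pin$, $\Pf$, and $v$, there are constants $J_m$ such that every torus with large enough $\ell$ has an admissible, translationally invariant drive with $\epsilon=0$ and $vT\le\ell/2+\ell^{o(1)}$.
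\end{theorem}

For these or any larger $J_m$, Theorems~\ref{th:lower} and~\ref{th:upper} give Eq.~\eqref{main}, where $T_*$ is the infimum of the durations of admissible drives with $\epsilon=0$.

We first reduce the problem to two bands. The Grassmannian of $\nu$-planes in $\mathbb C^N$, with $0<\nu<N$, is simply connected and has $\pi_2=\mathbb Z$. Rank-$\nu$ Bloch projectors are therefore classified up to smooth homotopy by their Chern number. So $\Pin$ and $\Pf$ are homotopic to $1_{\nu-1}\oplus\Pi_{\rm i}\oplus0$ and $1_{\nu-1}\oplus\Pi_{\rm f}\oplus0$, where $\Pi_{\rm i}$ and $\Pi_{\rm f}$ are $2\times2$ projectors of rank one. We can choose $\Pi_{\rm i}=|1\rangle\langle1|$ on an open set.

A smooth homotopy $P(t)$ is generated exactly by $i[\dot P,P]$ \cite{Kato}. The two homotopies do not depend on the torus, so they can be run admissibly in a time $O(1)$.

Within the two active bands we need a quantitative version of this argument.

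\begin{lemma}\label{lem}
Let $\Pi$ and $\Pi'$ be tame $2\times2$ projectors of rank one with equal Chern numbers. Then $\Pi'=V\Pi V^\dagger$ with $V=e^{-iX_0}e^{-iX(\bk)}$, where $X_0$ and $X$ are traceless, Hermitian, and tame, and $X_0$ is constant.
\end{lemma}

The two line bundles are isomorphic, so there is a smooth matrix $u(\bk)$ with $u^\dagger u=\Pi$ and $uu^\dagger=\Pi'$. Differentiating $u=\Pi'u\Pi$ gives
\begin{equation}\label{du}
\nabla u=(\nabla\Pi')u+u\nabla\Pi+i\mathbf A u,\qquad i\mathbf A=\operatorname{tr}(u^\dagger\nabla u).
\end{equation}
The curl of $\mathbf A$ is the difference of the two Berry curvatures, which is tame. Multiplying $u$ by a phase, we make $\mathbf A$ divergence free. A further factor $e^{i\bk\cdot\br}$ makes its mean bounded. The Fourier series of $\mathbf A$ then shows that it is tame, and Eq.~\eqref{du} shows by induction that $u$ is tame. The matrix $V=u+\sigma_2u^*\sigma_2$ is tame, lies in $SU(2)=S^3$, and maps $\Pi$ to $\Pi'$.

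Let $\kappa$ be a Lipschitz constant of $V$, with $1\le\kappa\lesssim1$. The $\eta$-neighborhood of the image of $V$ is covered by $O(\kappa^2/\eta^2)$ balls of radius $2\eta$, so its volume is $O(\kappa^2\eta)$. For $\eta=c/\kappa^2$ with $c$ small, some point $-e^{-iX_0}$ of $S^3$ lies outside this neighborhood. Then $e^{iX_0}V$ stays at a distance of at least $\eta$ from $-1$. There the derivatives of the principal logarithm are bounded by powers of $1/\eta$. Hence $X=i\ln(e^{iX_0}V)$ is tame, which proves the lemma.

We now show that the Hamiltonian~\eqref{model} connects two tame projectors with different Chern numbers, at every allowed momentum. Place the patch and the support of $a$ inside the set where $\Pi_{\rm i}=|1\rangle\langle1|$. Outside the patch the drive leaves $\Pi_{\rm i}$ unchanged, and there we set $\Pi_{\rm in}=\Pi_{\rm out}=\Pi_{\rm i}$. On the patch, let $\Pi_{\rm in}$ have the slope
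\begin{equation}\label{zin}
\zeta_{\rm in}=-if(q)\beta_{0,4}(y)e^{-\xi}+\beta_{3,8}(y)\,z(\varphi_-),
\end{equation}
and define
\begin{equation}\label{out}
\Pi_{\rm out}=\begin{cases}\tilde U\Pi_{\rm in}\tilde U^\dagger,&y<5,\\ U\Pi_{\rm in}U^\dagger,&y>4.\end{cases}
\end{equation}
For $4\le y\le7$ we have $\zeta_{\rm in}=z(\varphi_-)$. Both $U$ and $\tilde U$ map this slope to $z(\varphi_+)$, so the two definitions agree where they overlap. By Eq.~\eqref{grid},
\begin{equation}\label{exact}
U\Pi_{\rm in}U^\dagger=\Pi_{\rm out}\quad\text{at every allowed momentum.}
\end{equation}

To check that $\Pi_{\rm in}$ is tame, consider $z(\varphi_-)$ for $3\le y\le8$. Its numerator is $M(\bk,0)$ and its denominator is tame. For $|q|\ge1$ the denominator has modulus at least $2w$, so $z(\varphi_-)$ and its derivatives are $\lesssim1/\ell$. For $|q|\le1$ we have $\xi=K$, $b\ge2K/\tau$, and $\varphi_-\le-K$. The denominator then has modulus at least $1/\ell$, and $z(\varphi_-)$ is negligible. Thus $\zeta_{\rm in}$ is tame. Scaling it to zero shows that $\Ch(\Pi_{\rm in})=\Ch(\Pi_{\rm i})$.

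For $\Pi_{\rm out}$, whose slope we call $\zeta_{\rm out}$, we cover the patch by five regions.

(i) $|q|\ge1$ and $y\le7$. Here $|a|\ge w$. For $y\le4$ we have $b\lesssim1/\ell$, so $\tilde U$ is tame and equals $\sigma_3+o(1)$, while $|\zeta_{\rm in}|\le1+o(1)$. For $4\le y\le7$ we have $\zeta_{\rm out}=z(\varphi_+)$. In both cases $\zeta_{\rm out}$ is finite and tame.

(ii) $|q|\le1$ and $y\le3$. Either $b=0$ and $\tilde U=\sigma_3$, or $\zeta_{\rm in}=-ie^{-\xi}$ and the revival applies. In both cases $\zeta_{\rm out}=-\zeta_{\rm in}$. This also shows that $\Pi_{\rm out}$ is smooth near the points where $a=b=0$.

(iii) $|q|\le1$ and $3\le y\le6$. Here $\varphi_+=\xi=K$. For $y\le4$, Eq.~\eqref{Ut} shows that $\tilde U$ is diagonal up to negligible terms, and that its derivatives are bounded by powers of $\ell$. Since $\zeta_{\rm in}$ is negligible, so is $\zeta_{\rm out}$. For $y\ge4$, $\zeta_{\rm out}=z(K)$ is also negligible.

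(iv) $|q|\le1$ and $6\le y\le7$. Here $b=1+2K/\tau$ and $\varphi_+=K[1-2S(y-6)]$. The vector $D(\tau)|1\rangle$ is tame and has norm at least $1/2$, so $\Pi_{\rm out}$ is tame. Moreover,
\begin{equation}\label{vortex}
\frac1{\zeta_{\rm out}}=\frac{2a}{b}\cosh\varphi_+-i\sinh\varphi_+ .
\end{equation}

(v) $y\ge7$. Here $\varphi(t)\le-K$ at all times, so $M$ and $\zeta_{\rm in}$ are negligible. By Duhamel's formula, in which each momentum derivative costs a power of $\ell$, $U-e^{-ia\tau\sigma_3}$ is negligible. Hence $\zeta_{\rm out}$ is negligible.

It follows that $\Pi_{\rm out}$ is tame. Within the patch, it equals $|2\rangle\langle2|$ only where Eq.~\eqref{vortex} vanishes, which is at $(q,y)=(0,13/2)$. Near that point $1/\zeta_{\rm out}=c_1q+ic_2(y-13/2)+\dots$, with $c_1,c_2>0$. The Chern number is the degree of the map to the Bloch sphere, and the degree counts preimages with sign. Therefore
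\begin{equation}
\Ch(\Pi_{\rm out})=\Ch(\Pi_{\rm in})\pm1 .
\end{equation}
Reversing $\be_\perp$ reverses the sign. This is consistent with the conservation law of Ref.~\cite{DAlessio}. The field $U\Pi_{\rm in}U^\dagger$ keeps its Chern number, and it differs from $\Pi_{\rm out}$ only at momenta absent from the torus.

For a general target we use $|\Ch(\Pf)-\Ch(\Pin)|$ patches at the same time, with $w$ so small that the supports of their functions $a$ are disjoint. We orient them so that $\Ch(\Pi_{\rm out})=\Ch(\Pi_{\rm f})$. The drive is the sequence
\begin{equation}
\Pi_{\rm i}\to\Pi_{\rm in}\to\Pi_{\rm out}\to\Pi_{\rm f}.
\end{equation}
The middle step is Eq.~\eqref{exact}, and the outer steps come from Lemma~\ref{lem}. Every step is exact at the allowed momenta, so $\epsilon=0$.

It remains to make the drive admissible. Let $\Theta=\exp\sqrt{\ln\ell}$, which is $\ell^{o(1)}$ and grows faster than every power of $\ln\ell$. We apply each generator $X$ of Lemma~\ref{lem} as $X/\Theta$ for a time $\Theta$. In the middle step we multiply the Hamiltonian by
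\begin{equation}
\lambda(t)=\Big(1+\frac{\Theta}{1+\tau-t}\Big)^{-1}
\end{equation}
and stretch $dt$ to $dt/\lambda$, which leaves $U$ unchanged.

By Eq.~\eqref{Mbound}, the velocity in the middle step is at most $\lambda(1+|\nabla M|)\le1$ for large $\ell$. In the outer steps it tends to zero. At every order, the momentum derivatives of $\lambda H$ and $X/\Theta$ are bounded uniformly in the torus, which gives Eq.~\eqref{loc}. The total duration is
\begin{equation}
T=\frac\ell2+\Theta\ln(1+\tau)+4\Theta+O(1).
\end{equation}
This proves Theorem~\ref{th:upper}. By the equivalence established in Ref.~\cite{GeRigol}, on large $L\times L$ lattices this drive takes the Bott index from $\Ch(\Pin)$ to $\Ch(\Pf)$, with no arithmetic condition on $L$.

\section{Nearest-neighbor drives and circuits}\label{sec:nn}

The hoppings used so far decay faster than any power, but their range is not bounded. The same prefactor can be reached with strictly local controls if we allow an error that vanishes with increasing size.

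\begin{theorem}\label{th:nn}
On the $L\times L$ square lattice, let $\Ch(\Pin)=0\ne\Ch(\Pf)$. There is an admissible drive with only intracell terms and nearest-neighbor hoppings that has $vT=L/2+O(L^{5/6})$ and $\epsilon\to0$ as $L\to\infty$. There is also a quadratic, number-conserving circuit with $d=L/2+O(L^{5/6})$ and $\epsilon\to0$.
\end{theorem}

By Sec.~\ref{sec:lower}, neither leading term can be reduced.

We first make the term $a\sigma_3$, which we call the drift, a nearest-neighbor hopping. Take $\Pi_{\rm i}=|1\rangle\langle1|$ everywhere and $\be$ along $x$, and give all patches the same $k_{0x}$. With $p=k_x-k_{0x}$, replace $a$ by $\sin p$ in the whole Brillouin zone. Outside the patches $|1\rangle$ is still an eigenstate. The analysis for $y\ge4$ is unchanged, since it used neither the revival nor the linearity of $a$.

The revival now holds only approximately and only near $q=0$. Put $\omega=L^{-2/5}$ and
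\begin{equation}
Z=e^{-i\vartheta\sigma_1},\qquad\tan\vartheta=f(q/\omega)\beta_{0,4}(y)e^{-\xi},
\end{equation}
with $Z=1$ outside the patches. This rotation maps the slope $0$ to $-i\tan\vartheta$, and the slope $i\tan\vartheta$ to $0$. Let $\Pi'$ have the slope $S(y-4)\zeta_{\rm out}$ in the part $y\ge4$ of each patch, and slope zero elsewhere. It is tame, and the count of preimages in Sec.~\ref{sec:dyn} gives $\Ch(\Pi')=\Ch(\Pi_{\rm f})$.

We claim that $ZUZ$ maps $|1\rangle\langle1|$ to $\Pi'+o(1)$, uniformly over the allowed momenta. For $|q|\le2\omega$ we have $\tau|\sin p-p|=O(L^{-1/5})$, so $e^{-ia\tau\sigma_3}=\pm i\sigma_3+o(1)$. There are three cases.

(a) $y\le4$ and $|q|\le\omega$. Then $U=\pm i\tilde U+o(1)$. The arguments for regions (ii) and (iii) show that $U$ reverses the slope $-i\tan\vartheta$ up to $o(1)$.

(b) $y\le4$ and $|q|\ge\omega$. Then $b/|a|=o(1)$, so $U=e^{-ia\tau\sigma_3}+o(1)$. This reverses the slope up to $o(1)$ for $|q|\le2\omega$, and $\vartheta=0$ beyond that.

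(c) $y\ge4$. Then $Z=1$ and $\zeta_{\rm in}=o(1)$, so the result is $\Pi_{\rm out}+o(1)$. This equals $\Pi'+o(1)$, because $\zeta_{\rm out}=o(1)$ for $4\le y\le5$.

This proves the claim. Lemma~\ref{lem} and the two fixed homotopies complete a protocol with $\epsilon=o(1)$.

That protocol consists of the drift, which acts for a time $L/2$, and other traceless terms, which we denote together by $V(\bk,t)$. The time integral of $\sum_\br\|V_\br(t)\|$, where $V_\br$ are the Fourier coefficients, is $\lesssim1$. The part with $|\br|>\sqrt L$ is $o(1)$. For the tame generators these statements are immediate, and for $M$ they follow from Eq.~\eqref{Mbound}. For $\vartheta$, which is a tame, compactly supported function of $q/\omega$ and $y$, they follow from
\begin{equation}
|\vartheta_\br|\lesssim\omega\,(1+\omega|r_x|)^{-m}(1+|r_y|)^{-m}\quad\text{for every }m.
\end{equation}

We drop the terms with $|\br|>\sqrt L$, at a cost $o(1)$. Expanding the rest in Pauli matrices on pairs of orbitals, we write $V=\sum_jc_j(t)Y_j$, with $c_j\ge0$ and
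\begin{equation}
Y_j=e^{i\bk\cdot\br_j}|u_j\rangle\langle u_j'|+\text{H.c.}
\end{equation}
Here $|u_j\rangle$ and $|u'_j\rangle$ are orthonormal orbitals, $|\br_j|\le\sqrt L$, and $\Lambda=\int dt\sum_jc_j\lesssim1$.

Next we replace $V$ by a few kicks, using randomized compilation \cite{Campbell,Berry} and the concentration of its individual realizations \cite{CHKT}. Divide the protocol into $n=\lceil L^{1/3}\rceil$ time intervals of weight $\Lambda/n$ each. In every interval, independently choose a pair $(t,j)$ with probability density $nc_j(t)/\Lambda$. At that time, interrupt the drift and apply $e^{-i\Lambda Y_j/n}$.

Fix $\bk$ and work in the interaction picture of the drift. The mean of each kick agrees with the exact propagator over its interval up to $O(\Lambda^2/n^2)$. By independence, the mean of the product is correct up to $O(\Lambda^2/n)$.

Changing one choice changes the product by at most $2\Lambda/n$. By McDiarmid's inequality \cite{McDiarmid}, the real or imaginary part of a matrix element then deviates from its mean by more than $u$ with probability at most $2\exp[-nu^2/(2\Lambda^2)]$. Take $u=\Lambda\ln L/\sqrt n$. The sum of these probabilities over all matrix elements and all $L^2$ allowed momenta tends to zero. Hence some realization has error $o(1)$ at every allowed momentum.

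Finally, we implement the kicks. A conditional shift $e^{\pm ik_\mu\sigma_3}$, with $\mu=x,y$, is one layer of fermionic swaps between neighboring cells followed by an intracell gate. After an intracell rotation that takes $u_j,u_j'$ to the orbitals $1,2$, conjugation by this shift changes $\br_j$ by two lattice spacings along $\mu$. With $O(\sqrt L)$ shifts we thus reduce $\br_j$ to $\{0,1\}^2$. The remaining gates act on disjoint pairs of nearby modes and take $O(1)$ layers.

Each layer is generated admissibly in a time $O(1)$. The $n$ kicks therefore add $O(L^{5/6})$ to the duration, which proves the first statement of Theorem~\ref{th:nn}.

For the circuit we take $a=p$ on the patches, for which cases (a)--(c) still hold. There we write $U(t)=e^{-i\{t\}p\sigma_3}U'(t)$, where $\{t\}$ is the fractional part of $t$. At integer times $U'$ is multiplied by the shift $e^{-ip\sigma_3}$. This is one layer, and it leaves $|1\rangle\langle1|$ unchanged outside the patches.

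Between integer times, $U'$ evolves under $e^{i\{t\}p\sigma_3}M\sigma_1e^{-i\{t\}p\sigma_3}$, which obeys the same bound~\eqref{Mbound} as $M$. The last factor $e^{-i\{\tau\}p\sigma_3}$ has a tame generator once $p$ is cut off outside the patches. We include both terms in $V$ and compile as before. The depth is $\lfloor L/2\rfloor+O(L^{5/6})$, which completes the proof.

\section{Summary}\label{sec:summary}

We proved that the minimal time to drive a Fermi sea on a torus into a band insulator with a different Chern number is $\ell/(2v)$ to leading order. A drive that stops short of this time leaves an error of at least $1-2vT/\ell-o(1)$, even with disorder. For interacting, number-conserving dynamics that start from an atomic state, the light cone must likewise reach halfway around the torus for the fidelity to approach one. A truncated transparency pulse attains the limit and prepares any target exactly, on every sufficiently large torus.

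The exact protocol uses hoppings that decay faster than any power. For nearest-neighbor drives and circuits we proved that the error vanishes uniformly in momentum, but not that the many-body fidelity tends to one. All our protocols need control of individual orbitals and hoppings, beyond what a circularly polarized field provides. We have not determined the subleading term in Eq.~\eqref{main}, the prefactor for gates that do not conserve particle number, or the prefactors for the other symmetry classes of Ref.~\cite{YuGao}.

\end{document}
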